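# The ground state of the crossing loop model as a symmetrized product

Claude

*Autonomous unpublished manuscript*

**Abstract.** We write the ground state of the inhomogeneous $O(1)$ crossing loop model as the symmetrization of a single link pattern with a factorized weight. This gives a short proof of the theorem of Di Francesco and Zinn-Justin on its degree and its maximally crossing entry. Their exchange relation, recursion relation and sum rules follow as well.

## 1. Introduction

De Gier and Nienhuis [1] observed that the stationary probabilities of a Markov process on chord diagrams, built from the Brauer algebra, appear to be integer multiples of the smallest one. Among these integers they recognized the degree of the commuting variety. Di Francesco and Zinn-Justin [2] attached a spectral parameter $z_i$ to each of the $2n$ sites, which turns the integers into coprime polynomials $\Psi_\pi$. Their main result, Theorem 2 of [2], states that every $\Psi_\pi$ has total degree $2n(n-1)$ and degree $2(n-1)$ in each variable, and that the maximally crossing entry is an explicit product of linear factors. Integrality and both sum rules of [2] depend on it.

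The difficulty is to show that a solution of such low degree exists. In [2] the entries are generated from the expected product by words in modified divided difference operators. One must then prove that the result is independent of the word, and that it satisfies a second family of equations not used in the construction. Pasquier [3] adapted this argument to the Birman–Wenzl–Murakami algebra. Knutson and Zinn-Justin [4] identified the entries with multidegrees of the components of the Brauer loop scheme, settling the geometric conjectures of [1,2], which we do not revisit. They later derived both families of equations from the geometry [5].

Here we take a different starting point. The equations say that $\Psi$ is fixed by an action of the symmetric group, so any sum over the group solves all of them at once. We exhibit one such sum, Eq. (3.5), which is a polynomial of the required degree, and we identify it with the ground state by counting degrees. Besides elementary algebra, we use only the Yang–Baxter and unitarity relations and the Perron–Frobenius theorem.

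We have not found Eq. (3.5) in the literature, but several ingredients are borrowed. Its form is that of a shuffle product of Feigin and Odesskii [6]. Symmetrization with $R$-matrices occurs in the shuffle algebras of Neguţ [7], and Garbali and Zinn-Justin [8] have related shuffle algebras to the commuting scheme. Lemma 1(i), the form of the leading terms and the method of Section 4 come from [2]. Lowering $n$ by means of a three-point vanishing condition is used in [3], and uniqueness statements in minimal degree appear in [9]. We prove all of these facts in the form we need.

Section 2 defines the model. Section 3 contains the formula and the proof of the main theorem, and Section 4 deduces the sum rules. Section 5 compares the argument with the earlier ones, and the appendix works out the case $n=2$.

## 2. The model: $R$-matrix, transfer matrix and ground state

Let $CP_n$ be the set of *link patterns*, that is, partitions of $\{1,\dots,2n\}$ into pairs, called *chords*. Vectors are linear combinations $F=\sum_\pi F_\pi\,\pi$. The group $\mathcal S_{2n}$ acts transitively on $CP_n$ by relabeling. We write $f_i$ for the action of the transposition $(i,i+1)$, and $\rho$ for that of the rotation $i\mapsto i+1 \bmod 2n$. The operator $e_i$ fixes a pattern containing $\{i,i+1\}$. In any other pattern it replaces the chords $\{i,a\},\{i+1,b\}$ by $\{i,i+1\},\{a,b\}$. Two patterns will be singled out:
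$$\alpha=\big\{\{2k-1,2k\}\big\}_{1\le k\le n},\qquad \pi_0=\big\{\{k,k+n\}\big\}_{1\le k\le n}.$$

For $1\le i<2n$, the $R$-matrix is
$$\check R_i(u)=\frac{2(1-u)\,I+u(1-u)\,f_i+2u\,e_i}{d(u)},\qquad d(u)=(1+u)(2-u).\tag{2.1}$$
It is the classical orthogonal solution [10,11] of the Yang–Baxter and unitarity relations
$$\check R_i(u)\check R_{i+1}(u+v)\check R_i(v)=\check R_{i+1}(v)\check R_i(u+v)\check R_{i+1}(u),\qquad \check R_i(u)\check R_i(-u)=I.\tag{2.2}$$
The three coefficients in (2.1) add up to $1$. Moreover $d(1-u)=d(u)$, and
$$\check R_i(0)=I,\qquad \check R_i(1)=e_i,\qquad \check R_i(\infty)=f_i.\tag{2.3}$$

Now take a periodic row of $2n$ square plaquettes, numbered from west to east. The four sides of the $k$-th plaquette are joined in one of the three ways
$$(WN)(SE),\qquad (WE)(SN),\qquad (WS)(NE),$$
weighted respectively by the three coefficients of (2.1) at $u=t-z_k$. A plaquette is thus $\check R(u)$ when read from $(W,S)$ to $(N,E)$, and $\check R(1-u)$ when read from $(S,E)$ to $(W,N)$. The *transfer matrix* $T(t)=T(t|z_1,\dots,z_{2n})$ attaches a pattern to the south side of the row, erases closed loops, and reads the result on the north side. It is the matrix of [2] divided by its column sum.

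For $0<t-z_k<1$ all weights are positive and $T$ is stochastic. It is also irreducible, because the row with plaquettes of the first kind at $i,i+1$ and crossings elsewhere acts as $f_i$. By the Perron–Frobenius theorem, its fixed space in this range is spanned by a positive vector. The fixed space is therefore one-dimensional for generic parameters too.

A *ground state* is a vector fixed by $T(t)$ whose entries are coprime polynomials in the $z_i$. By the above, it is unique up to a numerical factor. Its existence will be part of the proof.

## 3. Symmetrization and degree

### 3.1. Invariant vectors

For $w\in\mathcal S_{2n}$, let $\tau_w$ be the substitution $z_i\mapsto z_{w(i)}$, and let $\tau_i$ exchange $z_i$ and $z_{i+1}$. On vectors with entries in $\mathbb Q(z_1,\dots,z_{2n})$, set
$$\sigma_i=\check R_i(z_{i+1}-z_i)\,\tau_i,\qquad 1\le i<2n.$$
Distant $\sigma_i$ commute, so by (2.2) these operators define an action $w\mapsto\sigma_w$ of $\mathcal S_{2n}$. We call $F$ *invariant* if it is fixed by this action, that is, if it satisfies the exchange relations
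$$F(\dots,z_i,z_{i+1},\dots)=\check R_i(z_{i+1}-z_i)\,F(\dots,z_{i+1},z_i,\dots).\tag{3.1}$$
Iterating (3.1) moves $z_j$ to position $i+1$, for any $i<j$:
$$F(z)=\check R_{j-1}(z_j-z_{j-1})\cdots\check R_{i+1}(z_j-z_{i+1})\;F(\dots,z_i,z_j,z_{i+1},\dots,z_{j-1},z_{j+1},\dots).\tag{3.2}$$

The *degree* of a polynomial vector $F$ is the largest total degree of its entries. Its *leading part* $F^\circ$ is its homogeneous component of that degree. Since $\check R_i(\infty)=f_i$, the relation $\sigma_iF=F$ implies $F^\circ=f_i\tau_iF^\circ$. Hence
$$F^\circ_{w\pi}=\tau_wF^\circ_\pi\tag{3.3}$$
whenever $w$ is a product of transpositions $(i,i+1)$ for which $\sigma_iF=F$.

**Lemma 1.** *Let $F$ be an invariant polynomial vector.*

*(i) If $i<j$ and $\pi$ has no chord inside $\{i,\dots,j\}$, then $1+z_i-z_j$ divides $F_\pi$.*

*(ii) If $F$ has degree less than $2n(n-1)$, then $F=0$.*

*Proof.* (i) Put $z_j=z_i+1$ in (3.2). By (3.1) and $\check R_i(1)=e_i$, the value of $F$ on the right lies in the image of $e_i$. It is thus a combination of patterns having a chord inside $\{i,\dots,j\}$. The operators $e_k,f_k$ with $i\le k<j$ preserve this property, so $F_\pi$ vanishes on the hyperplane.

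(ii) By (i), $z_1-z_2$ divides $F^\circ_\pi$ unless $\{1,2\}$ is a chord of $\pi$. By (3.3), $z_i-z_j$ divides $F^\circ_\pi$ unless $\{i,j\}$ is a chord of $\pi$. This gives $\binom{2n}2-n=2n(n-1)$ distinct factors. ∎

### 3.2. The formula

We look for an invariant vector of the smallest degree allowed by Lemma 1. Summing over the group introduces the denominators $d$ of the $R$-matrices, so we choose a weight that cancels them:
$$g(z)=\prod_{\substack{i<j\\ \{i,j\}\notin\alpha}}\frac{d(z_i-z_j)}{z_i-z_j}.\tag{3.4}$$
We then **define**
$$\boxed{\;\Psi_n=\frac1{2^n\,n!}\sum_{w\in\mathcal S_{2n}}\sigma_w\,(g\,\alpha)\;}\tag{3.5}$$
and denote its entries by $\Psi_\pi$. In particular $\Psi_1=\alpha$. To describe the leading part, let
$$W_\pi=\prod(z_a-z_{a'})(z_a-z_{b'})(z_b-z_{a'})(z_b-z_{b'}),$$
where the product runs over unordered pairs of distinct chords $\{a,b\},\{a',b'\}$ of $\pi$. No choice of order affects a term of this product, so $\tau_wW_\pi=W_{w\pi}$.

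**Proposition 1.** *The vector $\Psi_n$ is invariant and polynomial, with leading part $\sum_\pi W_\pi\,\pi$. Its entries are coprime, and each has total degree $2n(n-1)$ and degree $2(n-1)$ in every variable.*

*Proof.* Invariance holds by construction.

The vector $g\alpha$ is fixed by each $\sigma_{2k-1}$, so we need only examine the terms with $w(2k-1)<w(2k)$ for all $k$. Using a reduced word, write $\sigma_w$ as a product of $R$-matrices times $\tau_w$. There is one $R$-matrix for each inversion $i<j$, $w(i)>w(j)$, and its argument is $z_{w(i)}-z_{w(j)}$. No inversion is a chord of $\alpha$, so all their denominators are canceled by the numerator of $\tau_wg$. Therefore
$$N=\Psi_n\prod_{i<j}(z_i-z_j)$$
is a polynomial vector, and $\sigma_iN=-N$. Since $\check R_i(0)=I$, it vanishes at $z_{i+1}=z_i$. It satisfies (3.2) up to sign, so it vanishes at $z_j=z_i$ for all $i<j$. Hence $\Psi_n$ is polynomial.

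When one variable $z_k$ tends to infinity, the $R$-matrices stay bounded and $\tau_wg=O(z_k^{2n-2})$. This bounds the partial degrees. When all variables are scaled to infinity, each $\check R_i$ tends to $f_i$, and each of the $2n(n-1)$ factors of $g$ behaves as $-(z_i-z_j)$. The leading term of $\sigma_w(g\alpha)$ is thus $W_{w\alpha}\,w\alpha$. Every pattern equals $w\alpha$ for exactly $2^nn!$ permutations $w$. This gives the leading part, and with it the exact degrees.

Finally, the leading part of a common factor of the entries divides every $W_\pi$. It is constant, because $z_i-z_j$ does not divide $W_\pi$ when $\{i,j\}\in\pi$. ∎

### 3.3. Recursion and rotation

Let $\varphi_i:CP_{n-1}\to CP_n$ shift the labels $j\ge i$ by $2$ and insert the chord $\{i,i+1\}$.

**Proposition 2.** *For $n\ge2$, $1\le i<2n$ and $y=(y_1,\dots,y_{2n-2})$,*
$$\Psi_n(y_1,\dots,y_{i-1},x,x+1,y_i,\dots,y_{2n-2})=\prod_{k=1}^{2n-2}d(y_k-x)\;\varphi_i\Psi_{n-1}(y).\tag{3.6}$$

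*Proof.* By Lemma 1(i), the left side equals $\varphi_iG_i$ for a polynomial vector $G_i(x,y)$. We first show that $G_i$ is independent of $i$. By (3.2),
$$\varphi_iG_i=\check R_{i+1}(y_i-x-1)\,\check R_i(y_i-x)\,\varphi_{i+1}G_{i+1}.$$
Every pattern occurring here has a chord inside $\{i,i+1,i+2\}$. Erase it and renumber the points. The result is unchanged if one of $e_i,f_i,e_{i+1},f_{i+1}$ is applied beforehand. Since the coefficients of an $R$-matrix add up to $1$, erasing the chord on both sides gives $G_i=G_{i+1}$. Call this common vector $G$.

Next, $\Psi_n$ vanishes when three consecutive arguments are of the form $a,a+1,a+2$. This follows from Lemma 1(i), since the middle point cannot be paired with both neighbors. Taking $i=k$ and $i=k+1$, we see that $G$ vanishes at $y_k=x+2$ and at $y_k=x-1$. So
$$G=\prod_k d(y_k-x)\;H(x,y)$$
for a polynomial vector $H$.

The case $i=1$ shows that $H$ is invariant as a function of $y$. Moreover $W_{\varphi_1\pi}(x,x,y)=\prod_k(y_k-x)^2\,W_\pi(y)$, so $H$ has the same leading part as $\Psi_{n-1}(y)$. The coefficient of each power of $x$ in $H-\Psi_{n-1}$ is then invariant and of degree less than $2(n-1)(n-2)$. It is zero by Lemma 1(ii). ∎

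So far the points have been ordered on a line. The next lemma restores the symmetry of the circle.

**Lemma 2.** *One has $\Psi_n(z_1,\dots,z_{2n})=\rho\,\Psi_n(z_2,\dots,z_{2n},z_1)$.*

*Proof.* We use induction, the case $n=1$ being trivial. Let $D$ be the difference of the two sides. It is fixed by $\sigma_2,\dots,\sigma_{2n-1}$. It vanishes at $z_3=z_2+1$, by (3.6), the identity $\rho\varphi_1=\varphi_2\rho$ and the induction hypothesis.

Suppose $D\ne0$. Every entry of $D^\circ$ is divisible by $z_2-z_3$, and hence, by (3.3), by all $z_i-z_j$ with $2\le i<j$. Choose $\pi$ with $D^\circ_\pi\ne0$, and a chord $\{a,b\}$ of $\pi$ not containing $1$. By (3.3) again, $D^\circ_\pi$ is symmetric in $z_a,z_b$, so it is divisible by $(z_a-z_b)^2$. Its degree in $z_a$ is then at least $(2n-3)+2=2n-1$, contradicting Proposition 1. ∎

### 3.4. Identification with the ground state

We can now prove the main theorem, which contains Theorems 1 and 2 of [2]. It also turns Proposition 2 into Theorem 4 of [2].

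**Theorem 1.** *The vector $\Psi_n$ is the ground state, and it satisfies the exchange relations (3.1). Its entries have total degree $2n(n-1)$, degree $2(n-1)$ in each variable, and integer coefficients. Furthermore*
$$\Psi_{\pi_0}=\prod_{\substack{1\le i<j\le 2n\\ j-i<n}}(1+z_i-z_j)\prod_{\substack{1\le i<j\le 2n\\ j-i>n}}(1+z_j-z_i).\tag{3.7}$$
*At $z=0$ the entries are positive integers, the smallest being $\Psi_{\pi_0}=1$.*

*Proof.* The exchange relations, degrees and coprimality are given by Proposition 1. To prove $T(t)\Psi_n=\Psi_n$, we use the standard reduction of a transfer matrix to a product of $R$-matrices at special values of $t$. At $t=z_1$ the first plaquette is forced to be $(WN)(SE)$, and at $t=z_{2n}+1$ the last is forced to be $(WS)(NE)$. Reading the other plaquettes in the two ways described in Section 2, we get
$$\begin{aligned}
T(z_1)&=\rho\;\check R_{2n-1}(z_1-z_{2n})\cdots\check R_1(z_1-z_2),\\
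T(z_{2n}+1)&=\rho^{-1}\,\check R_1(z_1-z_{2n})\cdots\check R_{2n-1}(z_{2n-1}-z_{2n}).
\end{aligned}$$
By (3.1), the first product of $R$-matrices moves $z_1$ to the last position in $\Psi_n$, and the second moves $z_{2n}$ to the first. By Lemma 2, both operators fix $\Psi_n$. Rotating the row and using Lemma 2 again, we find that $T(t)\Psi_n-\Psi_n$ vanishes at all $4n$ points $t=z_k$ and $t=z_k+1$. It also vanishes at $t=\infty$, where only crossings remain and $T=I$. As a rational function of $t$, it has the denominator $\prod_kd(t-z_k)$, of degree $4n$. It is therefore zero.

By Lemma 1(i), $\Psi_{\pi_0}$ is divisible by $1+z_1-z_j$ for $2\le j\le n$. By Lemma 2 and $\rho\pi_0=\pi_0$, it is divisible by all rotations of these factors. These are the $2n(n-1)$ factors in (3.7), so (3.7) holds up to a constant. Two chords $\{a,b\},\{a',b'\}$ of $\pi_0$ with $a<a'<b<b'$ contribute
$$(z_a-z_{a'})(z_{a'}-z_b)(z_b-z_{b'})(z_{b'}-z_a)$$
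to the leading part of the right side. This equals their contribution to $W_{\pi_0}$, so the constant is $1$.

If $f_i\pi\ne\pi$, the $\pi$ entry of (3.1) reads, with $u=z_{i+1}-z_i$,
$$u(1-u)\,\tau_i\Psi_{f_i\pi}=d(u)\,\Psi_\pi-2(1-u)\,\tau_i\Psi_\pi .$$
By Gauss's lemma, if $\Psi_\pi$ has integer coefficients then so does the polynomial $\Psi_{f_i\pi}$. Integrality thus spreads from $\pi_0$ to every pattern. Lastly, $\Psi_n(0)$ is fixed by $T(\tfrac12|0)$ and has $\pi_0$ entry $1$, so it is positive by the Perron–Frobenius theorem. ∎

## 4. Sum rules

For completeness we deduce the two remaining theorems of [2], numbered 3 and 5 there.

### 4.1. The permutation sector

Let $P_n\subset CP_n$ consist of the patterns in which every chord joins the half $\{1,\dots,n\}$ to the half $\{n+1,\dots,2n\}$.

**Theorem 2.** *One has*
$$\sum_{\pi\in P_n}\Psi_\pi=\prod_{1\le i<j\le n}d(z_i-z_j)\prod_{n<i<j\le 2n}d(z_i-z_j).\tag{4.1}$$

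*Proof.* Let $Q_n$ be the left side divided by the right side, and let $b$ be the linear form that sums the entries indexed by $P_n$. For $i\ne n$ we have $bf_i=b$ and $be_i=0$, so
$$b\,\check R_i(u)=\frac{d(-u)}{d(u)}\,b.$$
By (3.1), $Q_n$ is symmetric in each half of the variables. Its reduced denominator thus divides both the right side of (4.1) and the same product with $d(z_j-z_i)$ in place of $d(z_i-z_j)$. These two products are coprime, so $Q_n$ is a polynomial, and it is constant by degree. Setting $z_{n+1}=z_n+1$ and using (3.6) with $d(1-u)=d(u)$ gives $Q_n=Q_{n-1}=\dots=Q_1=1$. ∎

### 4.2. The sum of all entries

**Theorem 3.** *One has*
$$\sum_{\pi\in CP_n}\Psi_\pi=\operatorname{Pf}\left(\frac{z_i-z_j}{1-(z_i-z_j)^2}\right)_{1\le i,j\le 2n}\ \prod_{i<j}\frac{1-(z_i-z_j)^2}{z_i-z_j}.\tag{4.2}$$

*Proof.* The left side is a symmetric polynomial by (3.1), since the $R$-matrices preserve the sum of the entries. So is the right side, being an antisymmetric polynomial divided by $\prod_{i<j}(z_i-z_j)$. Both have degree at most $2n-2$ in $z_1$, and both equal $1$ for $n=1$.

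At $z_2=z_1+1$, each side reduces to $\prod_{k\ge3}d(z_k-z_1)$ times the same expression in $z_3,\dots,z_{2n}$. On the left this is (3.6). On the right, only the terms of the Pfaffian that pair $1$ with $2$ survive, and each of the $2n-2$ indices $k\ge3$ contributes
$$\frac{1-s^2}{s}\cdot\frac{1-(s+1)^2}{s+1}=-d(-s),\qquad s=z_1-z_k .$$
By induction and symmetry, the two sides agree at the $2n-1$ points $z_1=z_j-1$, $j\ge2$. Hence they are equal. ∎

## 5. Conclusion

### 5.1. Comparison with the earlier proofs

The construction in [2] requires three verifications, none of which is needed here.

1. The divided difference operators have denominators, so divisibility properties must be carried along each word. In (3.5) the denominators of the $R$-matrices cancel term by term.
2. The operator attached to $f_i$ may only be used on patterns without the chord $\{i,i+1\}$. Independence of the word therefore requires generators for the stabilizer of $\pi_0$ under a partially defined action. In (3.5) the full group acts on whole vectors, and there is no choice to make.
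3. The equations involving $e_i$ are checked separately, by an induction on crossings and the closed evaluation of a sum of operator products. For a sum over the group they hold automatically.

In return we must prove the rotational symmetry. This is done by degree counts, through a recursion relation that is needed for the sum rule in any case. We also use neither the commutation of transfer matrices nor the description of the components of the Brauer loop scheme and their multidegrees on which [4,5] rest.

### 5.2. Positivity

The geometric approach gives more than Theorem 1. It shows that each entry is a sum, with positive coefficients, of products of factors $1+z_i-z_j$ [4]. This is not visible in (3.5), whose individual terms have poles at $z_i=z_j$. It would be interesting to resum (3.5) into a manifestly positive form.

## Appendix A. The formula for $n=2$

Write $g_{ijkl}=g(z_i,z_j,z_k,z_l)$ and $\check R_k^{ij}=\check R_k(z_i-z_j)$. Then (3.5) becomes
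$$\begin{aligned}
2\Psi_2=\big(&g_{1234}+g_{1324}\,\check R_2^{32}+g_{1423}\,\check R_3^{43}\check R_2^{42}+g_{2314}\,\check R_1^{21}\check R_2^{31}\\
&+g_{2413}\,\check R_3^{43}\check R_1^{21}\check R_2^{41}+g_{3412}\,\check R_2^{32}\check R_3^{42}\check R_1^{31}\check R_2^{41}\big)\,\alpha .
\end{aligned}$$
Cancel the factors $d$ and set $z=(0,3,5,9)$. The $\pi_0$ entries of the six terms are
$$0,\quad -\tfrac{440}3,\quad 28,\quad 40,\quad -100,\quad \tfrac{176}3 .$$
Half their sum is $-60=(-2)(-1)(-3)(10)$, in agreement with (3.7).
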